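\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\overline\Omega}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[The optimal range of data for NSNPP]{Partial regularity for the Navier--Stokes--Nernst--Planck--Poisson equation: measure data and the optimal Lebesgue range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global suitable weak solutions of the Navier--Stokes--Nernst--Planck--Poisson equation in a smooth bounded domain of $\R^3$, for initial ion densities that are nonnegative measures of finite electrostatic energy. They are regular up to the boundary outside a closed set of zero one-dimensional parabolic Hausdorff measure. A theorem of Gong, Wang and Zhang treats $L^2$ densities and interior points. Ours covers $L^p$ densities for all $p\ge\frac65$, and this range is optimal: for generic densities in $L^p$, $1\le p<\frac65$, no weak solution has bounded kinetic energy near $t=0$. We also prove interior partial regularity for every suitable weak solution, with no initial or boundary condition.
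\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a smooth bounded domain in $\R^3$, $0<T\le\infty$, and $Q_T=\Omega\times(0,T)$. This paper concerns the Navier--Stokes--Nernst--Planck--Poisson equation
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla P=-(n^+-n^-)\nabla\Psi,\\
\dv u=0,\\
\partial_tn^\pm+u\cdot\nabla n^\pm-\Delta n^\pm=\pm\dv(n^\pm\nabla\Psi),\\
-\Delta\Psi=n^+-n^-,
\end{array}\right.\qquad\text{in }Q_T,
\end{equation}
for a velocity $u$, a pressure $P$, ion densities $n^\pm\ge0$ and an electric potential $\Psi$. We prescribe
\begin{equation}\label{ic}
(u,n^+,n^-)=(u_0,n_0^+,n_0^-)\quad\text{at }t=0,
\end{equation}
\begin{equation}\label{bc}
u=0,\qquad\partial_\nu n^\pm=\partial_\nu\Psi=0\quad\text{on }\partial\Omega\times(0,T),
\end{equation}
where $\nu$ is the outer normal.

The system describes a dilute binary electrolyte; see Rubinstein \cite{Ru}. Without the fluid it is the drift-diffusion model of semiconductor theory \cite{GG}. Global weak solutions were constructed by Schmuck \cite{Sch} for bounded densities, and by Jerome--Sacco \cite{JS} and Fischer--Saal \cite{FS} for other boundary conditions. Constantin--Ignatova \cite{CI} proved global regularity in two dimensions. Constantin--Ignatova--Lee \cite{CIL} proved it in three dimensions, for two species with Dirichlet data, as long as the velocity stays regular. Recent work treats weak-strong uniqueness \cite{HLP}, large data of Fujita--Kato type \cite{ZD}, and finite energy solutions of a model with steric effects \cite{HKL}.

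When $n^+=n^-$, the velocity solves the Navier--Stokes equation. Its partial regularity theory is due to Scheffer \cite{Sche} and Caffarelli--Kohn--Nirenberg \cite{CKN}; see also \cite{Lin,LS}, and \cite{LR} for a logarithmic refinement. Boundary points were treated by Seregin \cite{Se} and Seregin--Shilkin--Solonnikov \cite{SSS}; see also \cite{GKT,DG}. Gong--Wang--Zhang \cite{GWZ} carried the interior theory over to \eqref{sys}. For $u_0\in L^2$ and $n_0^\pm\in L^2$ they construct a suitable weak solution whose interior singular set has zero one-dimensional parabolic measure. Both their construction and their regularity proof use the bound on $\Psi$ in $L^\infty_tH^2_x$ supplied by $L^2$ densities.

Our aim is to find out how rough the densities may be. We write
\[
\rho=n^+-n^-,\qquad b^\pm=u\mp\nabla\Psi,\qquad f=-\rho\nabla\Psi,
\]
and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The spaces $\mathbf H$ and $\mathbf V$ are the closures of the solenoidal test fields in $L^2(\Omega)$ and $H^1(\Omega)$. The letter $I$ stands for a compact subinterval of $(0,T)$.

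\begin{definition}\label{def1}
We call $(u,n^\pm,\Psi)$ a weak solution of \eqref{sys}, \eqref{bc} in $Q_T$ if, for every $I$,
\[
u\in L^\infty(I;\mathbf H)\cap L^2(I;\mathbf V),\quad0\le n^\pm\in L^2(I;H^1(\Omega)),\quad\Psi\in L^2(I;H^2(\Omega)),
\]
if $\Psi(t)$ is the solution with mean zero of $-\Delta\Psi=\rho$, $\partial_\nu\Psi=0$, and if
\begin{align}
\int_{Q_T}u\cdot\partial_t\varphi+(u\otimes u-\nabla\Psi\otimes\nabla\Psi-\nabla u):\nabla\varphi&=0,\label{wu}\\
\int_{Q_T}n^\pm\partial_t\phi+(n^\pm b^\pm-\nabla n^\pm)\cdot\nabla\phi&=0\label{wn}
\end{align}
for all solenoidal $\varphi\in C_c^\infty(Q_T;\R^3)$ and all $\phi\in C_c^\infty(\cO\times(0,T))$.
\end{definition}

This definition imposes nothing as $t\to0$. The two masses $\int_\Omega n^\pm$ are equal and constant in time, and we denote them by $M$. Lemma \ref{dens} will show that $f$ is bounded on each $\Omega\times I$.

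\begin{definition}\label{def2}
A weak solution is suitable if there is a pressure $P$, in $L^{3/2}(\Omega\times I)$ for every $I$, such that the first line of \eqref{sys} holds in distributions and
\begin{equation}\label{lei}
2\int_{Q_T}|\nabla u|^2\phi\le\int_{Q_T}|u|^2(\partial_t\phi+\Delta\phi)+(|u|^2+2P)u\cdot\nabla\phi+2f\cdot u\,\phi
\end{equation}
for all $0\le\phi\in C_c^\infty(\cO\times(0,T))$.
\end{definition}

Let $\mathcal P^1$ be the one-dimensional Hausdorff measure for the metric $\max\{|x-y|,|t-s|^{1/2}\}$. Our main theorem follows.

\begin{theorem}\label{main}
Let $u_0\in\mathbf H$, and let $n_0^\pm$ be nonnegative finite Borel measures on $\cO$ with the same mass $M$. Assume that their electrostatic energy is finite, that is, some $\Psi_0\in H^1(\Omega)$ satisfies
\begin{equation}\label{fe}
\int_\Omega\nabla\Psi_0\cdot\nabla\phi=\int_{\cO}\phi\,d(n_0^+-n_0^-)\qquad\text{for all }\phi\in C^\infty(\cO).
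\end{equation}
Then there is a suitable weak solution in $Q_\infty$ with the following properties.
\begin{enumerate}
\item[(i)] $\|n^\pm(t)\|_\infty\le C(\Omega)M(1+t^{-3/2})$. For every $I$ we have $P\in L^{5/3}(\Omega\times I)$ and $\Psi\in L^\infty(I;H^2)\cap L^2(I;H^3)$, and $\nabla\Psi$ is H\"older continuous on $\cO\times I$.
\item[(ii)] For every $t>0$,
\begin{equation}\label{gei}
\begin{split}
\|u(t)\|_2^2+\|\nabla\Psi(t)\|_2^2&+2\int_{Q_t}|\nabla u|^2+\rho^2+(n^++n^-)|\nabla\Psi|^2\\
&\le\|u_0\|_2^2+\|\nabla\Psi_0\|_2^2.
\end{split}
\end{equation}
As $t\to0$, $(u,\nabla\Psi)(t)\to(u_0,\nabla\Psi_0)$ in $L^2$ and $n^\pm(t)\to n_0^\pm$ weakly as measures. If $n_0^\pm\in L^1(\Omega)$, then $n^\pm(t)\to n_0^\pm$ in $L^1$, and for every convex $\beta\in C([0,\infty))$
\begin{equation}\label{conv}
\sum_\pm\int_\Omega\beta(n^\pm(t))\le\sum_\pm\int_\Omega\beta(n_0^\pm).
\end{equation}
\item[(iii)] There is a relatively closed set $\Sigma\subset\cO\times(0,\infty)$ with $\mathcal P^1(\Sigma)=0$ such that $u$ and $n^\pm$ are locally H\"older continuous on $(\cO\times(0,\infty))\setminus\Sigma$. In $Q_\infty\setminus\Sigma$, all spatial derivatives of $u$, $n^\pm$ and $\nabla\Psi$ are locally H\"older continuous.
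\end{enumerate}
Moreover, (iii) holds for every suitable weak solution.
\end{theorem}

Condition \eqref{fe} only says that the right side of \eqref{gei} is finite. It holds for $n_0^\pm\in L^{6/5}(\Omega)$, since $H^1\subset L^6$. It also holds for measures with $n_0^\pm(B_r(x))\le Cr^\alpha$ for some $\alpha>1$, since their Newtonian energy is finite. This includes charges on surfaces and on $\partial\Omega$. No entropy bound is needed, and $n_0^+$ and $n_0^-$ may share an arbitrary singular part.

Infinite electrostatic energy does not by itself rule out a velocity of finite energy, because a radial charge exerts a gradient force, which the pressure absorbs. The next theorem shows that this is exceptional. Let $X$ be a Banach space with continuous embeddings $L^\infty(\Omega)\subset X\subset L^1(\Omega)$, whose norm is monotone in the absolute value. Let $\mathcal X$ be the closure in $X\times X$ of the bounded nonnegative pairs with equal masses. For $X=L^p$, $p<\infty$, it consists of all nonnegative $L^p$ pairs with equal masses.

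\begin{theorem}\label{sharp}
Let $0\le\gamma<1$ and suppose that
\begin{equation}\label{cond}
\inf\frac{\|\mathbf 1_E\|_X^{1-\gamma}}{r|E|^{1/2}}=0,
\end{equation}
where the infimum is over $r>0$ and finite disjoint unions $E\subset\Omega$ of balls of radius $r$. Then the following holds for all $(n_0^+,n_0^-)$ in a residual subset of $\mathcal X$. For every $T>0$, every weak solution in $Q_T$ such that $n^\pm(t)\to n_0^\pm$ in $L^1$ as $t\to0$ satisfies
\[
\limsup_{t\to0}\,t^\gamma\|u(t)\|_2=\infty.
\]
For $X=L^p$ with $1\le p<\frac65$, this applies to every $\gamma<1-\frac{5p}6$.
\end{theorem}

The solutions excluded here need not satisfy any energy inequality, and nothing is assumed about their initial velocity. Call $X$ \emph{admissible} if, for all $u_0\in\mathbf H$ and all $0\le n_0^\pm\in X$ of equal mass, there is a weak solution in some $Q_T$ with $u\in L^\infty(0,T;L^2)$, $u(t)\rightharpoonup u_0$, and $n^\pm(t)\to n_0^\pm$ in $L^1$.

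\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] $L^p(\Omega)$ is admissible if and only if $p\ge\frac65$.
\item[(b)] For a finite Young function $\Phi$, the Orlicz space $L^\Phi(\Omega)$ is admissible if and only if $\liminf_{s\to\infty}s^{-6/5}\Phi(s)>0$.
\item[(c)] The Morrey space with norm $\sup_{x,\,s\le1}s^{-\alpha}\int_{\Omega\cap B_s(x)}|g|$ is admissible for $1<\alpha\le3$ and is not admissible for $0<\alpha<1$.
\end{enumerate}
\end{corollary}

The regularity theorem of \cite{GWZ} is proved for the solution constructed there. Our last result covers all suitable weak solutions in the sense of \cite[Definition 1.2]{GWZ}, whose densities are merely square integrable in space-time.

\begin{theorem}\label{local}
Let $u,\nabla\Psi\in L^\infty_tL^2_x\cap L^2_tH^1_x(Q_T)$ and $0\le n^\pm\in L^2(Q_T)$ satisfy the last three lines of \eqref{sys} in distributions. Then $n^\pm$ and $\nabla\Psi$ are locally bounded in $Q_T$.

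Suppose also that the first line holds with $P\in L^{3/2}(Q_T)$, and that \eqref{lei} holds for $0\le\phi\in C_c^\infty(Q_T)$. Then $u$, $n^\pm$ and all their spatial derivatives are locally H\"older continuous outside a relatively closed set $\Sigma\subset Q_T$ with $\mathcal P^1(\Sigma)=0$.
\end{theorem}

In \cite{GWZ} the last term of \eqref{lei} is written with the Maxwell stress. The two forms agree once $\rho$ and $\nabla\Psi$ are locally bounded.

\begin{remark}
Regularity off $\Sigma$ is stated as $C^\infty$ in \cite{GWZ}. We understand it as smoothness in $x$, as is customary for the Navier--Stokes equation, since local arguments do not control time derivatives \cite{Ser}. We estimate the pressure only away from $t=0$. Two questions are left open. One is the case $\alpha=1$ of Corollary \ref{cor}(c). The other is whether the data of Theorem \ref{sharp} admit solutions whose kinetic energy is unbounded as $t\to0$.
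\end{remark}

The proofs rest on three points.
\begin{enumerate}
\item The quantity $\sum_\pm\int\beta(n^\pm)$ decreases for convex $\beta$. For powers this is well known; see \cite{GG,CIL} and \cite[Proposition 2.1]{GWZ}. With the iteration of Nash \cite{Na} and Alikakos \cite{Al}, it bounds the densities in terms of the mass alone. The resulting rate $\|n^\pm(t)\|_2\lesssim t^{-3/4}$ is integrable, which lets us recover measure data in the limit. For Theorem \ref{local} we combine the same sign with renormalization \cite{DL} and with Moser's iteration for rough drifts, as in \cite{NU}.
\item For $t>0$ the fluid is then driven by a bounded force. We give a short proof of the $\epsilon$-regularity theorem with a force and a curved boundary. It follows Seregin's method \cite{Se,SSS}, and we claim no novelty for this step.
\item For Theorem \ref{sharp} we perturb a datum by anisotropic clouds of charge with small norm and large energy. They cannot spread before their stress has set the fluid in motion. A stability lemma shows that this persists under $L^1$-small changes of the datum, even changes of infinite energy. Baire's theorem then applies.
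\end{enumerate}

Section 2 contains the density bounds and the construction. Sections 3 and 4 contain the $\epsilon$-regularity theory and complete the proofs of Theorems \ref{main} and \ref{local}. Theorem \ref{sharp} and Corollary \ref{cor} are proved in Section 5.

\section{Existence of suitable weak solutions}

We use two classical facts about the Stokes system in $\Omega$. Let $1<s,m<\infty$.

First, suppose $\partial_tw-\Delta w+\nabla\pi=F$ and $\dv w=0$ on some time interval, with zero initial and boundary values. For $F\in L^s_tL^m_x$ this problem has a unique weak solution, and
\begin{equation}\label{S1}
\|\partial_tw\|_{L^s_tL^m_x}+\|w\|_{L^s_tW^{2,m}_x}+\|\nabla\pi\|_{L^s_tL^m_x}\le C(\Omega,s,m)\|F\|_{L^s_tL^m_x};
\end{equation}
see \cite{GS,SW}. Second, if $\int_\Omega g=0$, the problem $-\Delta W+\nabla\pi=F$, $\dv W=g$, $W|_{\partial\Omega}=0$ has a unique solution, and
\begin{equation}\label{S2}
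\|W\|_{W^{2,m}}+\|\nabla\pi\|_m\le C(\Omega,m)(\|F\|_m+\|g\|_{W^{1,m}});
\end{equation}
see \cite[Chapter IV]{Ga}.

Let $\mathcal B$ be the class of convex $\beta\in C^2([0,\infty))$ such that $\beta''$ has bounded support. For $\beta\in\mathcal B$, the function $\beta^\sharp(s)=s\beta'(s)-\beta(s)$ is bounded and nondecreasing.

\begin{lemma}\label{dens}
Let $(u,n^\pm,\Psi)$ satisfy all conditions of Definition \ref{def1}, except possibly \eqref{wu}.
\begin{enumerate}
\item[(a)] For $\beta\in\mathcal B$,
\begin{equation}\label{ren}
\partial_t\beta(n^\pm)+\dv\big(\beta(n^\pm)b^\pm-\nabla\beta(n^\pm)\big)+\beta''(n^\pm)|\nabla n^\pm|^2=\mp\rho\,\beta^\sharp(n^\pm).
\end{equation}
This holds against test functions in $C_c^\infty(\cO\times(0,T))$, with no boundary term.
\item[(b)] $\|n^\pm(t)\|_\infty\le C(\Omega)M(1+t^{-3/2})$.
\item[(c)] $n^\pm\in C((0,T);L^2)$, and for $0<s<t<T$ and convex $\beta\in C^2([0,\infty))$,
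\begin{equation}\label{mon}
\sum_\pm\Big(\int_\Omega\beta(n^\pm(t))+\int_s^t\!\!\int_\Omega\beta''(n^\pm)|\nabla n^\pm|^2\Big)\le\sum_\pm\int_\Omega\beta(n^\pm(s)).
\end{equation}
Without the gradient term, \eqref{mon} holds for all continuous convex $\beta$.
\item[(d)] The following are bounded in terms of $\Omega$, $I$, $M$ and $\|u\|_{L^2(\Omega\times I)}$: the norms of $n^\pm$ in $L^2(I;H^1)$, of $\partial_tn^\pm$ in $L^2(I;(H^1)^*)$, and of $\Psi$ in $L^\infty(I;W^{2,6})\cap L^2(I;H^3)$, and a H\"older norm of $\nabla\Psi$ on $\cO\times I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\dv b^\pm=\pm\rho$ and $b^\pm\cdot\nu=0$. So \eqref{wn} is the weak Neumann form of
\[
\partial_tn^\pm-\Delta n^\pm=-b^\pm\cdot\nabla n^\pm\mp\rho n^\pm,
\]
and the right side lies in $L^1(\Omega\times I)$. Mollify in time and test with $\beta'(n^\pm_\epsilon)\phi$, which is bounded and lies in $L^2_tH^1_x$. Let $\epsilon\to0$ and integrate $b^\pm\cdot\nabla\beta(n^\pm)$ by parts. This gives (a).

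The two right sides of \eqref{ren} add up to
\begin{equation}\label{sign}
-(n^+-n^-)\big(\beta^\sharp(n^+)-\beta^\sharp(n^-)\big)\le0.
\end{equation}
Hence \eqref{mon} holds for $\beta\in\mathcal B$ and almost all $s<t$. Put $y_q=\sum_\pm\int_\Omega(n^\pm)^q$. For $q\ge2$, approximate the power function from below by cutting off its second derivative. We get
\[
y_q(t)+2\sum_\pm\int_s^t\|\nabla(n^\pm)^{q/2}\|_2^2\le y_q(s).
\]
Now $y_2$ is finite almost everywhere, and by Sobolev's inequality so is $y_{3q}$ whenever $y_q$ is. Thus every $y_q$ is finite and, after a change on a null set, nonincreasing. Also $y_1=2M$.

Apply Nash's inequality $\|g\|_2^{10/3}\le C\|g\|_{H^1}^2\|g\|_1^{4/3}$ to $g=(n^\pm)^q$, with $q=1,2,4,\dots$. This gives
\[
y_{2q}'\le2y_{2q}-c\,y_q(s)^{-4/3}y_{2q}^{5/3}\qquad\text{a.e. on }(s,T),
\]
with $c$ independent of $q$. Since $y_{2q}$ is nonincreasing, it follows that
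\[
y_{2q}(s+h)\le Ch^{-3/2}y_q(s)^2\qquad(0<h\le1).
\]
Take $(2q)$-th roots and iterate with $q=2^i$ and $h=2^{-i-1}\min\{t,1\}$. This proves (b).

By (b), $\Psi$ is bounded in $L^\infty(I;W^{2,6})$. By \eqref{mon} with $\beta(s)=s^2$, $n^\pm$ is bounded in $L^2(I;H^1)$, so $\Psi$ is bounded in $L^2(I;H^3)$. Equation \eqref{wn} then bounds $\partial_tn^\pm$ in $L^2(I;(H^1)^*)$. This gives continuity in $L^2$, and (c) follows because $n^\pm$ is bounded on $\Omega\times I$. It also bounds $\nabla\Psi$ in $C^{1/2}(I;L^2)$. Interpolation with $L^\infty(I;W^{1,6})$ completes (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
\emph{Step 1: approximate solutions.} Let $J_k$ be the orthogonal projection of $\mathbf H$ onto the first $k$ Stokes eigenfunctions. It is a contraction in $\mathbf H$ and in $\mathbf V$. With $e^{t\Delta}$ the Neumann heat semigroup, set
\[
u_{0,k}=J_ku_0,\qquad n_{0,k}^\pm=e^{\Delta/k}n_0^\pm.
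\]
These densities are smooth and nonnegative, with mass $M$. Their potential is $e^{\Delta/k}\Psi_0$ up to a constant, and its Dirichlet integral is at most that of $\Psi_0$.

Solve \eqref{sys}, \eqref{bc} with these data, after replacing $(u\cdot\nabla)u$ by $(J_ku\cdot\nabla)u$. The ions are still transported by $u$. This is a semilinear parabolic system. The contraction principle gives a solution $(u_k,n_k^\pm)$ in $C_tH^1_x\cap L^2_tH^2_x$, which continues as long as its $H^1$ norm stays bounded. The masses are conserved. Since $b_k^\pm\in L^2_tL^\infty_x$, testing with the negative part gives $n_k^\pm\ge0$.

Test the momentum equation with $u_k$ and the equation for $\rho_k$ with $\Psi_k$. The terms $\int\rho_ku_k\cdot\nabla\Psi_k$ cancel, so \eqref{gei} holds with equality for the approximate data.

By Lemma \ref{dens}(c) with $\beta(s)=(s-\Lambda)_+$, the densities never exceed $\Lambda=\max_\pm\|n_{0,k}^\pm\|_\infty$. Thus $f_k$ and $J_ku_k$ are bounded, for fixed $k$. The linear $H^1$ estimate bounds $u_k$ in $L^\infty_t\mathbf V\cap L^2_tH^2_x$ on finite intervals. The same estimate then bounds $n_k^\pm$ in $L^\infty_tH^1_x$. So the solution is global.

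\emph{Step 2: the limit.} The fields $u_k$ and $J_ku_k$ are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, uniformly in $k$, and Lemma \ref{dens} applies uniformly. Hence $f_k-(J_ku_k\cdot\nabla)u_k$ is bounded in $L^{5/3}(I;L^{15/14})$ for each $I$. Apply \eqref{S1} to $u_k$ times a cutoff in time. Then $\partial_tu_k$ and $\nabla P_k$ are bounded in the same space. Normalized to have mean zero, $P_k$ is bounded in $L^{5/3}(\Omega\times I)$.

By the Aubin--Lions and Arzel\`a--Ascoli theorems, a subsequence satisfies, on each $\Omega\times I$,
\begin{gather*}
u_k\to u\ \text{ and }\ J_ku_k\to u\ \text{ in }L^3,\qquad n_k^\pm\to n^\pm\ \text{ in }L^2,\\
\nabla\Psi_k\to\nabla\Psi\ \text{ uniformly},\qquad P_k\rightharpoonup P\ \text{ in }L^{5/3}.
\end{gather*}
Also $u_k(t)\rightharpoonup u(t)$ and $n_k^\pm(t)\rightharpoonup n^\pm(t)$ in $L^2$ for every $t>0$. The limit is a weak solution satisfying (i). By lower semicontinuity it satisfies \eqref{gei}.

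Testing the momentum equation with $2u_k\phi$ gives \eqref{lei} with equality, with $|u_k|^2J_ku_k$ as the cubic term. No boundary term occurs, since $u_k=0$ on $\partial\Omega$. The right side converges, so \eqref{lei} holds in the limit.

\emph{Step 3: the initial data.} Let $\varphi$ be a solenoidal test field and $\phi$ a Neumann eigenfunction. The stresses in the momentum equation are bounded in $L^\infty_tL^1_x$, and $\|n_k^\pm(t)\|_2\le CMt^{-3/4}$ for $t\le1$. Therefore, uniformly in $k$ and for $t\le1$,
\begin{align*}
\Big|\int_\Omega(u_k(t)-u_{0,k})\cdot\varphi\Big|&\le Ct,\\
\Big|\int_\Omega(n_k^\pm(t)-n_{0,k}^\pm)\phi\Big|&\le C\int_0^t\big(M+\|n_k^\pm\|_2\|b_k^\pm\|_2\big)\le Ct^{1/4}.
\end{align*}
Let $k\to\infty$ and then $t\to0$. The eigenfunctions span a dense subspace of $C(\cO)$ and of $H^1(\Omega)$. So $n^\pm(t)\to n_0^\pm$ as measures, and $(u,\nabla\Psi)(t)\rightharpoonup(u_0,\nabla\Psi_0)$ in $L^2$. By \eqref{gei} the latter convergence is strong.

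Suppose finally that $n_0^\pm\in L^1$. Jensen's inequality gives $\int\beta(n_{0,k}^\pm)\le\int\beta(n_0^\pm)$. So \eqref{conv} follows from Lemma \ref{dens}(c) and lower semicontinuity. Choose $\beta\ge0$ strictly convex and superlinear with $\int\beta(n_0^\pm)<\infty$. Then \eqref{conv} shows that $n^\pm(t)\rightharpoonup n_0^\pm$ in $L^1$, and that $\int\beta(n^\pm(t))\to\int\beta(n_0^\pm)$ for each sign. By Visintin's theorem \cite{Vi}, these two facts imply strong convergence in $L^1$.
\end{proof}

\section{The $\epsilon$-regularity, part I}

In this section $(u,P)$ comes from an arbitrary suitable weak solution. We fix $I$ and put $K=\|f\|_{L^\infty(\Omega\times I)}$. For $z=(x,t)$ with $x\in\cO$, set
\[
\Omega_r=\Omega\cap B_r(x),\qquad I_r=(t-r^2,t+r^2),\qquad Q_r(z)=\Omega_r\times I_r.
\]
We write $\|\cdot\|_{s,m;r}$ for the norm of $L^s(I_r;L^m(\Omega_r))$.

We always assume that $I_r\subset I$ and $r\le r_\Omega$. Here $r_\Omega\le1$ is so small that every $\Omega_r$ is star-shaped with respect to a ball of radius $r/8$. The Sobolev and Poincar\'e inequalities then hold on $\Omega_r$ with scale-invariant constants. Unless stated otherwise, constants depend only on $\Omega$.

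For a pair $(v,q)$ put
\[
[v,q]_{m;r}=\big\||\partial_tv|+|\nabla^2v|+|\nabla q|+r^{-1}|\nabla v|+r^{-2}|v|\big\|_{4/3,m;r}.
\]
The first lemma is a form of Seregin's local estimate for the Stokes system.

\begin{lemma}\label{stokes}
Suppose that $\partial_tv-\Delta v+\nabla q=0$ and $\dv v=0$ in $Q_r(z)$, that $v=0$ on $(\partial\Omega\cap B_r(x))\times I_r$, and that $S=r^{-1}[v,q]_{6/5;r}<\infty$. Then
\[
r^{5/4}[v,q]_{12;r/8}+r\|v\|_{L^\infty(Q_{r/8}(z))}+r^{5/4}[v]_{C^{1/4}(Q_{r/8}(z))}\le CS,
\]
where the H\"older seminorm refers to the parabolic metric.
\end{lemma}

\begin{proof}
We claim that for $(\ell,m)=(\frac65,2)$, $(2,6)$ and $(6,12)$,
\begin{equation}\label{step}
[v,q]_{m;r/2}\le CN,\qquad N=r^{3/m-3/\ell}[v,q]_{\ell;r}.
\end{equation}
Three applications then bound the first term of the lemma. The other two follow from the parabolic Sobolev embedding, since $2-\frac32-\frac3{12}=\frac14$.

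To prove \eqref{step}, let $q$ have mean zero on $\Omega_r$ at each time. Since $\frac1\ell-\frac1m\le\frac13$, Sobolev's inequality gives
\begin{equation}\label{low}
\big\|r^{-2}|v|+r^{-1}|\nabla v|+r^{-1}|q|\big\|_{4/3,m;r}\le CN.
\end{equation}
Take a standard cutoff $\zeta\in C_c^\infty(B_r(x)\times I_r)$ equal to $1$ on $Q_{r/2}(z)$. The function $g=\dv(\zeta v)=\nabla\zeta\cdot v$ has mean zero in $\Omega$. At each time let $W$ solve the steady Stokes problem in $\Omega$ with no force and divergence $g$. By \eqref{S2} and \eqref{low}, $\|W\|_{L^{4/3}_tW^{2,m}_x}\le CN$.

We estimate $\partial_tW$ by duality. For $F\in L^{m'}(\Omega)$, let $\pi_F$ be the pressure of the steady problem with force $F$ and divergence zero. Then $\int W\cdot F=-\int g\,\pi_F$. The function $\partial_tg$ has mean zero and vanishes outside $\Omega_r$. So the Sobolev--Poincar\'e inequality and \eqref{S2} give
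\[
\Big|\int_\Omega\partial_tg\,\pi_F\Big|\le Cr^{1+3/m-3/\ell}\|\partial_tg\|_\ell\|F\|_{m'}.
\]
Hence $\|\partial_tW\|_{L^{4/3}_tL^m_x}\le CN$.

The field $V=\zeta v-W$ is solenoidal in $\Omega$, has zero initial and boundary values, and satisfies
\[
\partial_tV-\Delta V+\nabla(\zeta q)=(\partial_t\zeta-\Delta\zeta)v-2\nabla\zeta\cdot\nabla v+q\nabla\zeta-\partial_tW+\Delta W.
\]
The right side has norm at most $CN$ in $L^{4/3}_tL^m_x$. Now \eqref{S1} and \eqref{low} give \eqref{step}.
\end{proof}

Define the scale-invariant quantities
\begin{gather*}
A(r)=r^{-1/2}\|u\|_{\infty,2;r},\qquad B(r)=r^{-1/2}\|\nabla u\|_{2,2;r},\\
D(r)=r^{-1}\big\||\partial_tu|+|\nabla^2u|+|\nabla P|\big\|_{4/3,6/5;r},\qquad Z=A+B+D,\\
U(r)=r^{-3/2}\|u\|_{2,2;r},\qquad O(r)=r^{-3/2}\inf_{a\in\R^3}\|u-a\|_{2,2;r},\\
G(r)=r^{-1}\big\||u||\nabla u|\big\|_{4/3,6/5;r}+Kr^3.
\end{gather*}
We write $Z(z,r)$ and so on when the center matters. Interpolation gives $\|u\|_{4,3;r}\le Cr^{1/2}(A+B)(r)$, so
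\begin{equation}\label{G}
G(r)\le CB(r)Z(r)+Kr^3.
\end{equation}
In the same way $(u\cdot\nabla)u\in L^{4/3}_tL^{6/5}_x$ locally in time. Thus $D$ is finite, by \eqref{S1} applied to $u$ times a cutoff in time. Note also that $Z(\theta r)\le\theta^{-1}Z(r)$ and $G(\theta r)\le\theta^{-1}G(r)$ for $\theta\le1$.

\begin{lemma}\label{decay}
For $0<\theta\le1$,
\begin{align}
Z(\theta r)&\le C\big(\theta Z(r)+\theta^{-3/2}G(r)\big),\label{dZ}\\
O(\theta r)&\le C\big(\theta^{5/4}Z(r)+\theta^{-3/2}G(r)\big).\label{dO}
\end{align}
\end{lemma}

\begin{proof}
Let $(w,\pi)$ solve the Stokes system in $\Omega\times I_r$ with zero initial and boundary values and force $(f-(u\cdot\nabla)u)\mathbf 1_{Q_r(z)}$. By \eqref{S1} and the embedding $W^{2,6/5}\subset L^6$,
\[
\|\partial_tw\|_{L^{4/3}_tL^{6/5}_x}+r^{-1/2}\|w\|_{L^\infty_tL^{6/5}_x}+\|w\|_{L^{4/3}_tL^6_x}\le CrG(r).
\]
Together with \eqref{S1} and interpolation, this yields
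\[
[w,\pi]_{6/5;r}\le CrG(r),\qquad\|w\|_{2,2;r}\le Cr^{3/2}G(r).
\]
By H\"older's inequality, $[u,P]_{6/5;r}\le CrZ(r)$. So Lemma \ref{stokes} applies to $(u-w,P-\pi)$ with $S\le C(Z+G)(r)$. For $\theta\le\frac18$ we conclude that
\begin{equation}\label{lin}
\begin{split}
U(\theta r)&\le C\big(\theta Z(r)+\theta^{-3/2}G(r)\big),\\
O(\theta r)+D(\theta r)&\le C\big(\theta^{5/4}Z(r)+\theta^{-3/2}G(r)\big).
\end{split}
\end{equation}
For $\frac18<\theta\le1$ these bounds are trivial. This proves \eqref{dO}.

It remains to estimate $Y=A+B$. Use \eqref{lei} with a cutoff between $Q_{s/2}(z)$ and $Q_s(z)$. Since $\int_\Omega u\cdot\nabla\phi=0$, we may subtract from $|u|^2$ and $P$ their means over $\Omega_s$. The inequality $\|h-\bar h\|_{L^2(\Omega_s)}\le C\|\nabla h\|_{L^{6/5}(\Omega_s)}$ then gives
\[
Y(s/2)^2\le CU(s)^2+CA(s)\big(D(s)+G(s)\big).
\]
Hence $Y(s/2)\le\frac14Y(s)+C(U+D+G)(s)$. Iterate this with $s=2^{-i}r$ and insert \eqref{lin}:
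\begin{align*}
Y(2^{-j}r)&\le4^{-j}Y(r)+C\sum_{i<j}4^{i-j}\big(2^{-i}Z(r)+2^{3i/2}G(r)\big)\\
&\le C\big(2^{-j}Z(r)+2^{3j/2}G(r)\big).
\end{align*}
Together with \eqref{lin}, this proves \eqref{dZ}.
\end{proof}

By \eqref{G} and \eqref{dZ}, we can fix first $\theta_0\in(0,\frac12)$ and then $\epsilon_0>0$ and $C_0$ so that
\begin{equation}\label{iter}
B(r)\le\epsilon_0\quad\Longrightarrow\quad Z(\theta_0r)\le\tfrac12\theta_0^{19/20}Z(r)+C_0Kr^3.
\end{equation}

\begin{proposition}\label{eps}
If $Z(z,2r)\le\frac12\epsilon_0$ and $C_0Kr^3\le\frac12\theta_0^{19/20}\epsilon_0$, then $u$ is H\"older continuous on the closure of $Q_{r/2}(z)$.
\end{proposition}

\begin{proof}
For $z'$ in the closure of $Q_r(z)$ we have $Z(z',r)\le\epsilon_0$. By \eqref{iter} and induction, $Z(z',\theta_0^jr)\le\epsilon_0\theta_0^{19j/20}$ for all $j$. So for $s\le r$,
\[
Z(z',s)\le Cs^{19/20},\qquad G(z',s)\le Cs^{19/10},
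\]
where $C$ may now depend on $r$ and $K$. Apply \eqref{dO} at radius $s$ with $\theta=s^{1/3}$:
\[
O(z',s^{4/3})\le C\big(s^{41/30}+s^{7/5}\big).
\]
Thus $O(z',R)\le CR^{41/40}$ for small $R$. In other words, the mean oscillation of $u$ on $Q_R(z')$ is at most $CR^{1/40}$. Campanato's criterion finishes the proof.
\end{proof}

\section{The $\epsilon$-regularity, part II}

We now pass to a criterion that involves only $\nabla u$.

\begin{theorem}\label{grad}
If a suitable weak solution satisfies
\[
\limsup_{r\to0}\frac1r\int_{Q_r(z)}|\nabla u|^2<\epsilon_0^2
\]
at a point $z\in\cO\times(0,T)$, then $u$ is H\"older continuous near $z$.
\end{theorem}

\begin{proof}
The hypothesis of \eqref{iter} holds for all small $r$. Iterating, we get $Z(z,r)\to0$ as $r\to0$. Proposition \ref{eps} now applies.
\end{proof}

\begin{lemma}\label{boot}
Let \eqref{sys} hold in distributions in an open set where $u$ is locally H\"older continuous and $n^\pm,\nabla\Psi$ are locally bounded. Then $u$, $n^\pm$ and all their spatial derivatives are locally H\"older continuous there. All spatial derivatives of $\nabla\Psi$ are locally bounded.
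\end{lemma}

\begin{proof}
All spaces below are local. With $\omega=\operatorname{curl}u$ we have
\begin{gather*}
(\partial_t-\Delta)n^\pm=-\dv(n^\pm b^\pm),\\
(\partial_t-\Delta)\omega=\operatorname{curl}\big(f-\dv(u\otimes u)\big),\qquad-\Delta u=\operatorname{curl}\omega.
\end{gather*}
Since $n^\pm b^\pm$ is bounded, $n^\pm$ is H\"older continuous. Suppose that $u,n^\pm\in L^\infty_tC^{m,\alpha}_x$. The Poisson equation gives $\nabla\Psi\in L^\infty_tC_x^{m+1,\alpha}$. For $\alpha'<\alpha$, the two heat equations give $n^\pm\in L^\infty_tC_x^{m+1,\alpha'}$ and $\omega\in L^\infty_tC_x^{m,\alpha'}$. Hence $u\in L^\infty_tC_x^{m+1,\alpha'}$. By induction all spatial derivatives are bounded. Interpolation with the H\"older continuity of $u$ and $n^\pm$ shows that their derivatives are H\"older continuous in space-time.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
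Take any suitable weak solution. Let $\Sigma$ be the set of points of $\cO\times(0,T)$ near which $u$ is not H\"older continuous. It is relatively closed. By Theorem \ref{grad} and Vitali's covering lemma,
\[
\mathcal P^1(\Sigma\cap(\cO\times I))\le C\epsilon_0^{-2}\int_{\mathcal U\cap Q_T}|\nabla u|^2
\]
for every open $\mathcal U\supset\Sigma\cap(\cO\times I)$. So this set has finite $\mathcal P^1$ measure, and hence Lebesgue measure zero. Shrinking $\mathcal U$ gives $\mathcal P^1(\Sigma)=0$.

Near a point outside $\Sigma$, the density $n^\pm$ solves the heat equation with right side $-\dv(n^\pm b^\pm)$ and the natural boundary condition. Since $n^\pm b^\pm$ is bounded there, $n^\pm$ is H\"older continuous up to the boundary \cite{LSU}. Lemmas \ref{boot} and \ref{dens}(d), with interpolation for the derivatives of $\nabla\Psi$, give the rest of (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
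Here $\nabla n^\pm$ is not known to exist, so we first renormalize. Let $n_\epsilon^\pm$ be a mollification in $x$. Since $b^\pm\in L^2_tH^1_x$ and $n^\pm\in L^2$, the commutator lemma \cite[Lemma II.1]{DL} gives
\[
\partial_tn_\epsilon^\pm+\dv(n_\epsilon^\pm b^\pm)-\Delta n_\epsilon^\pm\to0\quad\text{in }L^1_{\rm loc}(Q_T).
\]
Let $\beta\in\mathcal B$ and $\kappa'=\sqrt{\beta''}$. Multiply by the bounded function $\beta'(n_\epsilon^\pm)$, add the two equations, and let $\epsilon\to0$. By lower semicontinuity and \eqref{sign},
\begin{equation}\label{sub}
\sum_\pm\Big((\partial_t-\Delta)\beta(n^\pm)+\dv\big(\beta(n^\pm)b^\pm\big)+|\nabla\kappa(n^\pm)|^2\Big)\le0
\end{equation}
in distributions.

Suppose that $n^\pm\in L^{10q/7}_{\rm loc}$ for some $q\ge\frac75$. Since $b^\pm\in L^{10/3}_{\rm loc}$, the function $(1+n^\pm)^q|b^\pm|$ is locally integrable. By approximation from below, \eqref{sub} holds for $\beta(s)=(1+s)^q$. For this choice $|\nabla\kappa(n^\pm)|\ge|\nabla g^\pm|$, where $g^\pm=(1+n^\pm)^{q/2}$.

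Fix $Q_{R_0}(z)\Subset Q_T$ and let $R_0/2\le r<R\le R_0$. Test \eqref{sub} with a cutoff between $Q_r(z)$ and $Q_R(z)$, and use the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}$. We obtain
\begin{align*}
\sum_\pm\|g^\pm\|^2_{L^{10/3}(Q_r(z))}&\le\frac C{(R-r)^2}\sum_\pm\int_{Q_R(z)}(1+|b^\pm|)(g^\pm)^2\\
&\le\frac C{(R-r)^2}\sum_\pm\|g^\pm\|^2_{L^{20/7}(Q_R(z))},
\end{align*}
with $C$ independent of $q$. This raises the exponent of $n^\pm$ from $\frac{10q}7$ to $\frac{5q}3$, a factor of $\frac76$. The hypothesis $n^\pm\in L^2$ is the case $q=\frac75$.Iterating with $q=\frac75(\frac76)^i$ and radii $\frac{R_0}2(1+2^{-i})$ shows that $n^\pm$ is bounded on $Q_{R_0/2}(z)$. Since $\nabla\Psi\in L^\infty_tL^2_x$, the Poisson equation shows that $\nabla\Psi$ is locally bounded too.

Under the additional hypotheses, $(u,P)$ is therefore a suitable weak solution of the Navier--Stokes equation with $P\in L^{3/2}$ and a locally bounded force. By the Caffarelli--Kohn--Nirenberg theorem in the form of \cite{LS}, such a solution is locally H\"older continuous outside a relatively closed $\mathcal P^1$-null set. Lemma \ref{boot} completes the proof.
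\end{proof}

\section{Optimality of the range}

Fix $X$ and $\gamma$ as in Theorem \ref{sharp}. For $j\in\mathbb N$, let $\mathcal F_j$ be the set of data in $\mathcal X$ that admit a weak solution in $Q_{1/j}$ with
\[
n^\pm(t)\to n_0^\pm\ \text{ in }L^1\text{ as }t\to0,\qquad\|u(t)\|_2\le jt^{-\gamma}.
\]
We must show that each $\mathcal F_j$ is nowhere dense. The first step concerns bounded data in its closure. The approximating data may have infinite energy, so we cannot use \eqref{gei}.

\begin{lemma}\label{closure}
Let $(n_0^+,n_0^-)$ lie in the closure of $\mathcal F_j$, with $n_0^\pm\le\Lambda$ for some $\Lambda>0$. Let $\rho_0=n_0^+-n_0^-$, with potential $\Psi_0$. Then there is $\Psi\in L^\infty(0,1/j;H^1)$ such that, for $0<t<1/j$,
\begin{equation}\label{slow}
\|\nabla\Psi(t)-\nabla\Psi_0\|_2\le\sqrt t\,\|\rho_0\|_2+2\Lambda\int_0^t\big(js^{-\gamma}+\|\nabla\Psi(s)\|_2\big)\,ds,
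\end{equation}
and, for all solenoidal $\varphi\in C_c^\infty(Q_{1/j};\R^3)$,
\begin{equation}\label{stress}
\begin{split}
&\Big|\int_{Q_{1/j}}\nabla\Psi\otimes\nabla\Psi:\nabla\varphi\Big|\\
&\qquad\le\int_0^{1/j}\Big(jt^{-\gamma}\|\partial_t\varphi+\Delta\varphi\|_2+j^2t^{-2\gamma}\|\nabla\varphi\|_\infty\Big)\,dt.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Take data in $\mathcal F_j$ with $n_{0,m}^\pm\to n_0^\pm$ in $L^1$, and corresponding solutions $(u_m,n_m^\pm,\Psi_m)$. By Lemma \ref{dens}(c) and the $L^1$ continuity at $t=0$,
\begin{equation}\label{tail}
\sum_\pm\int_\Omega(n_m^\pm(t)-\Lambda)_+\le\eta_m:=\sum_\pm\int_\Omega(n_{0,m}^\pm-\Lambda)_+\to0.
\end{equation}
By Lemma \ref{dens}(b) and (d), a subsequence satisfies, on each $\Omega\times I$,
\[
u_m\rightharpoonup u\ \text{ in }L^2,\qquad n_m^\pm\to n^\pm\ \text{ in }L^2,\qquad\nabla\Psi_m\to\nabla\Psi\ \text{ uniformly}.
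\]
Also $n_m^\pm(t)\rightharpoonup n^\pm(t)$ for each $t>0$. The limit satisfies \eqref{wn}, the Poisson equation and $\|u(t)\|_2\le jt^{-\gamma}$. By \eqref{tail}, $0\le n^\pm\le\Lambda$, so $\Psi\in L^\infty_tH^1_x$. Inequality \eqref{stress} holds for each $\Psi_m$ by \eqref{wu}, and hence for $\Psi$.

We next show that the limit attains the data. Choose $\beta\in\mathcal B$ with $\beta=0$ on $[0,\Lambda]$ and $\beta'=1$ on $[2\Lambda,\infty)$. Then $0\le\beta(s)\le(s-\Lambda)_+$, and both $s-\beta(s)$ and $\beta^\sharp(s)$ lie in $[0,2\Lambda]$. Put $g_m^\pm=n_m^\pm-\beta(n_m^\pm)$. Subtracting \eqref{ren} from \eqref{wn}, we find for each Neumann eigenfunction $\phi$ that
\[
\frac d{dt}\int_\Omega g_m^\pm\phi=\int_\Omega g_m^\pm(\Delta\phi+b_m^\pm\cdot\nabla\phi)+\int_\Omega\big(\beta''(n_m^\pm)|\nabla n_m^\pm|^2\pm\rho_m\beta^\sharp(n_m^\pm)\big)\phi.
\]
By \eqref{mon}, the integral of $\beta''(n_m^\pm)|\nabla n_m^\pm|^2$ over $Q_{1/j}$ is at most $\eta_m$. The masses are bounded, and $\|\nabla\Psi_m\|_1\le C\|\rho_m\|_1$. Hence
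\[
\Big|\int_\Omega\big(g_m^\pm(t)-g_m^\pm(0)\big)\phi\Big|\le C(t^{1-\gamma}+\eta_m),
\]
with $C$ independent of $m$ and $t$. Since $\|g_m^\pm-n_m^\pm\|_1\le\eta_m$ at all times, we obtain
\[
\Big|\int_\Omega(n^\pm(t)-n_0^\pm)\phi\Big|\le Ct^{1-\gamma}.
\]

Let $e_l$ be the $L^2$-orthonormal nonconstant Neumann eigenfunctions, with eigenvalues $\lambda_l$. Put $a_l(t)=\int\rho(t)e_l$ and $F=\rho u-(n^++n^-)\nabla\Psi$. By \eqref{wn} and the last estimate,
\[
a_l(t)=e^{-\lambda_lt}\int_\Omega\rho_0e_l+\int_0^te^{-\lambda_l(t-s)}\int_\Omega F(s)\cdot\nabla e_l\,dx\,ds.
\]
We have $\|\nabla\Psi\|_2^2=\sum a_l^2/\lambda_l$, and the fields $\nabla e_l/\sqrt{\lambda_l}$ are orthonormal. Bessel's and Minkowski's inequalities, together with $(1-e^{-x})^2\le x$, give
\[
\|\nabla\Psi(t)-\nabla\Psi_0\|_2\le\sqrt t\,\|\rho_0\|_2+\int_0^t\|F(s)\|_2\,ds.
\]
Since $n^\pm\le\Lambda$, this proves \eqref{slow}.
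\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Bounded data are dense in $\mathcal X$. So it suffices to approximate each bounded datum $(\bar n^+,\bar n^-)$ by data outside the closure of $\mathcal F_j$. Baire's theorem then finishes the proof.

\emph{Step 1: the perturbation.} Choose sets $E_k$ and radii $r_k$ for which the ratio in \eqref{cond} equals $\epsilon_k\to0$. Put
\[
L_k=\epsilon_k^{1/2}/\|\mathbf 1_{E_k}\|_X,\qquad\cE_k=L_kr_k|E_k|^{1/2}.
\]
We drop the index $k$; all limits are taken as $k\to\infty$. We have $L\|\mathbf 1_E\|_X\to0$, and hence $L|E|\to0$. Also $L^{-\gamma}\cE=\epsilon_k^{-(1+\gamma)/2}$. Since $r|E|^{1/2}$ is bounded, it follows that
\begin{equation}\label{scales}
L\to\infty,\qquad L^{-\gamma}\cE\to\infty,\qquad Lr^2=\frac{\cE^2}{L|E|}\to\infty.
\end{equation}

Fix $\psi\in C_c^\infty(B_{1/2})$ such that
\[
c_0:=\frac1{|B_1|}\int\big((\partial_1\psi)^2-(\partial_2\psi)^2\big)>0.
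\]
Let $h^\pm$ be the positive and negative parts of $-\Delta\psi$. They have equal integrals. Let $\xi\in C_c^\infty(B_1;\R^3)$ be the curl of $y_1y_2(0,0,1)$ times a cutoff, so that $\dv\xi=0$ and $\xi(y)=(y_1,-y_2,0)$ on $B_{1/2}$. With $x_i$ the centers of the balls of $E$, define
\begin{gather*}
n_0^\pm=\bar n^\pm+L\sum_ih^\pm\Big(\frac{x-x_i}r\Big),\\
\psi_*=Lr^2\sum_i\psi\Big(\frac{x-x_i}r\Big),\qquad\xi_*=r\sum_i\xi\Big(\frac{x-x_i}r\Big).
\end{gather*}
Then $n_0^\pm\to\bar n^\pm$ in $X$. Moreover $\nabla\Psi_0=\nabla\bar\Psi+\nabla\psi_*$, where $\bar\Psi$ is the potential of $\bar n^+-\bar n^-$. For large $k$, with $C$ depending only on $\psi$ and $\xi$,
\begin{equation}\label{sizes}
\begin{gathered}
n_0^\pm\le CL,\qquad\|\rho_0\|_2\le C\cE/r,\qquad\|\nabla\psi_*\|_2+\|\nabla\Psi_0\|_2\le C\cE,\\
\|\nabla\xi_*\|_\infty\le C,\qquad\|\xi_*\|_2\le\frac{C\cE}L,\qquad\|\Delta\xi_*\|_2\le\frac{C\cE}{Lr^2}.
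\end{gathered}
\end{equation}
By the choice of $\psi$ and $\xi$,
\begin{equation}\label{push}
\int_\Omega\nabla\psi_*\otimes\nabla\psi_*:\nabla\xi_*=c_0\cE^2.
\end{equation}
Suppose that $(n_0^+,n_0^-)$ lies in the closure of $\mathcal F_j$ for infinitely many $k$. Let $\Psi$ be given by Lemma \ref{closure}, with $\Lambda=CL$.

\emph{Step 2: the field barely moves.} Let $\delta>0$ be a small constant. Put
\[
\tau=\delta/L,\qquad N=j\tau^{-\gamma},\qquad\Theta=\sup_{t\le2\tau}\|\nabla\Psi(t)-\nabla\Psi_0\|_2<\infty.
\]
By \eqref{scales}, $2\tau<1/j$ for large $k$, and $N=o(\cE)$ and $\tau=o(r^2)$. From \eqref{slow} and \eqref{sizes},
\[
\Theta\le C\cE\sqrt\tau/r+C\delta(N+\cE+\Theta),
\]
with $C$ independent of $\delta$ and $k$. For small $\delta$ we can absorb the last term, and we get $\Theta\le(C\delta+o(1))\cE$.

\emph{Step 3: the fluid cannot absorb the stress.} Take $0\le\chi\in C_c^\infty(1,2)$ with $\int\chi=1$, and set $\varphi=\tau^{-1}\chi(t/\tau)\xi_*$. For $t\le2\tau$ we have
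\[
\|\nabla\Psi(t)-\nabla\psi_*\|_2\le\Theta+\|\nabla\bar\Psi\|_2\le(C\delta+o(1))\cE.
\]
So \eqref{sizes} and \eqref{push} give
\[
\int_{Q_{1/j}}\nabla\Psi\otimes\nabla\Psi:\nabla\varphi\ge(c_0-C\delta-o(1))\cE^2.
\]
On the other hand, \eqref{stress} and \eqref{sizes} bound the same integral by
\[
C\Big(\frac{N\cE}\delta+\frac{N\cE}{Lr^2}+N^2\Big)=o(\cE^2).
\]
If we fix $\delta$ with $C\delta<c_0/2$, these bounds are incompatible for large $k$. Hence $\mathcal F_j$ is nowhere dense.

For $X=L^p$, take $E$ to be a single ball. The ratio in \eqref{cond} is a constant times $r^{3(1-\gamma)/p-5/2}$. It tends to zero with $r$ when $\gamma<1-\frac{5p}6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In each case claimed to be admissible, $X$ is contained in $L^{6/5}$ or in a Morrey space with $\alpha>1$. So \eqref{fe} holds and Theorem \ref{main} applies. In the other cases we check \eqref{cond} with $\gamma=0$. For (a) this was done above.

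For (b), take $s$ large and let $E$ be one ball of volume $1/\Phi(s)$. Its indicator has Luxemburg norm $1/s$. So the ratio in \eqref{cond} is a constant times $(s^{-6/5}\Phi(s))^{5/6}$.

For (c), let $0<\alpha<1$. Center the balls on a grid of spacing $r^{\alpha/3}$ inside a fixed cube in $\Omega$. Then $|E|$ is comparable to $r^{3-\alpha}$. Considering separately $s\le r$, $r\le s\le r^{\alpha/3}$ and $r^{\alpha/3}\le s\le1$, we find
\[
|E\cap B_s(x)|\le Cr^{3-\alpha}s^\alpha.
\]
So the ratio in \eqref{cond} is at most $Cr^{(1-\alpha)/2}$, which tends to zero.
\end{proof}

\end{document}
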